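# Successive Refinement for the Kaspi/Heegard–Berger Problem with Arbitrary Side Information: A Complete Solution under Logarithmic Loss

Claude

*Autonomous unpublished manuscript*

## Abstract

A memoryless source $\{X_i\}$ is described by one encoder to two decoders, which have non-causal access to the side information sequences $\{Y_i\}$ and $\{Z_i\}$, respectively. The description is sent in $L$ stages, and after every stage each decoder must meet a distortion constraint. For one stage this is the Heegard–Berger problem, which has been solved only in special cases. For two stages, the known bounds differ even when the side information is degraded. Under logarithmic loss, we give an exact single-letter characterization of the achievable region. It holds for every finite-alphabet source, arbitrary side information, any number of stages and all distortion levels. The converse rests on a hypothetical decoder to which a suitably chosen random fraction of the source is disclosed. A separation theorem follows for noisy channels with states known at the encoder. For one stage, we also prove that the Heegard–Berger bound is tight under logarithmic loss when the encoder has side information of its own and the decoders want nested functions of the source. Finally, the converse gives an outer bound for arbitrary distortion measures. This bound is tight at low Hamming distortions for a binary source with non-degraded binary symmetric and erased side information.

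## 1 Introduction

We study lossy source coding for two decoders that receive the same transmission and have different side information (SI). In successive refinement (SR), the transmission is divided into stages, and both decoders improve their reconstructions as the stages arrive. The main question is how much rate is lost, relative to Wyner–Ziv coding [1], because one description must serve both decoders.

The single-stage problem was introduced by Heegard and Berger [2] and by Kaspi [3]. In [2], an achievable rate was given for general SI and was proved optimal for degraded SI. Optimality is also known in several other cases:

- lossless reconstruction of the whole source at both decoders [4];
- products of two oppositely degraded sources [5];
- conditionally less noisy SI, with lossless reconstruction of a function of the source at one decoder [6];
- nested reconstruction requirements, where the common component is reproduced losslessly or under a common-reconstruction constraint [7].

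General lower bounds were developed in [8].

The multi-stage problem was solved in [9], [10] when each stage addresses one decoder and the SI improves from stage to stage. For the reverse order, inner and outer bounds were given in [11]; see also [6], [12]. Maor and Merhav [13] considered two decoders that are both active in two stages. They solved this problem for causal SI and proved a separation theorem. For non-causal degraded SI, they gave inner and outer bounds that meet for special distortion requirements. They left open the general region, the case of non-degraded SI, and joint source-channel coding with non-causal SI.

In this work, we answer these three questions for logarithmic loss, the distortion measure under which Courtade and Weissman [14] solved two-encoder source coding. We assume nothing about the joint distribution of the source and the SI, and we allow any number of stages. To our knowledge, this is the first nontrivial distortion measure for which even the single-stage two-decoder problem is solved for all finite sources and all distortion levels. For other distortion measures, we obtain an outer bound and a new class of cases in which it is tight. We do not determine the region for general distortion measures.

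The converse in [14] can be based on the fact that logarithmic loss bounds the conditional entropy of the whole source block. That fact is insufficient here: random binning meets such block constraints with no rate loss, whereas the true region does have a loss. A converse must therefore use the decoder's knowledge of *individual* symbols. We do so through a hypothetical decoder that observes $Y$ and, in addition, a random fraction $\theta$ of the source symbols. Its advantage over decoder Y is controlled by the per-letter distortion. Its difference from decoder Z has an exact single-letter form. The fraction $\theta$ is set equal to a ratio of Lagrange multipliers. With several stages, these ratios are first averaged so that the auxiliary random variables become nested.

Some of the ingredients are known. Hypothetical decoders are used by Unal and Wagner [8], and Lemma 2 below is essentially an instance of their "monotonicity+" constraint. A related device in channel coding is the auxiliary receiver of Gohari and Nair [15]. Lemma 1 is the classical single-letterization of an entropy difference [16], which was applied to this problem in [6], [7]. The averaging is the convex-minorant construction of isotonic regression. The direct part uses the nested binning of [11], [13]. The new steps are the choice of the hypothetical decoders, their combination across stages, and a time-sharing construction that makes arbitrary SI behave as degraded SI in the direct part.

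Section 2 fixes notation and quotes the results that we use. Section 3 defines the problem, and Section 4 states the results. Section 5 proves the multi-stage theorems, and Section 6 contains the remaining proofs.

## 2 Notation Conventions and Preliminaries

Random variables (RVs) are denoted by capital letters, alphabets by calligraphic letters, and $N$-vectors by boldface letters. We write $X_i^j=(X_i,\dots,X_j)$ and $X^j=X_1^j$. A Markov chain is written $W\div X\div Y$. Logarithms are to the base 2, $[t]^+=\max\{t,0\}$, $h$ is the binary entropy function, and $p*q=p(1-q)+q(1-p)$.

All alphabets are finite. We sometimes use a uniform RV on $[0,1]$ that is compared with finitely many thresholds; it is then understood to be quantized accordingly.

An *auxiliary RV* is an RV $W$ with $W\div X\div(Y,Z)$. For such a $W$, define
$$a(W)=I(X;W|Y),\qquad b(W)=I(X;W|Z),$$
$$\delta(W)=a(W)-b(W)=I(W;Z)-I(W;Y).$$

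We use the following known results.

**Layered covering** (the covering lemma of [17, Ch. 3], applied layer by layer). Fix $P_{XV_1\cdots V_m}$ and $\eta>0$. For all large $n$, there are functions $K_j$ of $X^n$, taking at most $2^{n[I(X;V_j|V^{j-1})+\eta]}$ values, and words $v_j(K^j)\in\mathcal V_j^n$, with the following property. The expected joint type of $(X^n,v_1(K^1),\dots,v_m(K^m))$ is within $\eta$ of $P_{XV_1\cdots V_m}$ in total variation.

**Slepian–Wolf binning** [18], [17, Ch. 10]. Given $t$ i.i.d. copies of $(K,U)$, the sequence of $K$'s can be recovered from the sequence of $U$'s and a random bin index of $tr$ bits. The average error probability vanishes as $t\to\infty$ whenever $r>H(K|U)$.

**The Heegard–Berger bound** [2, Thm. 2], as stated for two decoders in [6]. Let $(W,U,V)\div X\div(Y,Z)$. For bounded distortion measures, the single-stage rate
$$\max\{a(W),b(W)\}+I(X;U|W,Y)+I(X;V|W,Z)\tag{1}$$
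achieves the distortions of any reconstruction functions of $(W,U,Y)$ and of $(W,V,Z)$.

**Mrs. Gerber's lemma** [19]. The function $u\mapsto h(p*h^{-1}(u))$ is convex on $[0,1]$.

## 3 System Description and Problem Definition

A discrete memoryless source (DMS) $P_{XYZ}$ emits $(\mathbf X,\mathbf Y,\mathbf Z)$. The encoder observes $\mathbf X$, decoder Y observes $\mathbf Y$, and decoder Z observes $\mathbf Z$.

**Definition 1.** An $L$-stage code of length $N$ consists of encoders $f_\ell:\mathcal X^N\to\{1,\dots,M_\ell\}$ and decoders $g_{y,\ell},g_{z,\ell}$, for $\ell=1,\dots,L$. Let $F_\ell=(f_1(\mathbf X),\dots,f_\ell(\mathbf X))$. The stage-$\ell$ reproductions are the $N$-vectors $g_{y,\ell}(F_\ell,\mathbf Y)$ and $g_{z,\ell}(F_\ell,\mathbf Z)$. They are evaluated by the expected per-letter averages of distortion measures $d_{y,\ell}$ and $d_{z,\ell}$.

**Definition 2.** Let $\mathbf D=\{\Delta_{y,\ell},\Delta_{z,\ell}\}_{\ell=1}^L$. The cumulative rates $(R_1,\dots,R_L)$ are achievable if, for every $\epsilon>0$, there is a code such that, for all $\ell$,
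$$\frac1N\log(M_1\cdots M_\ell)\le R_\ell+\epsilon$$
and the stage-$\ell$ distortions are at most $\Delta_{y,\ell}+\epsilon$ and $\Delta_{z,\ell}+\epsilon$. The set of achievable rates is denoted by $\mathcal R(\mathbf D)$.

The Heegard–Berger problem is the case $L=1$. The non-causal problem of [13] is the case $L=2$ with $X\div Z\div Y$.

Under *logarithmic loss*, each reproduction letter is a distribution $q$ on $\mathcal X$, and $d(x,q)=\log(1/q(x))$. The optimal reproduction is the posterior, so the least distortion of decoder Y at stage $\ell$ is $\frac1N\sum_iH(X_i|F_\ell,\mathbf Y)$. A decoder can repeat an earlier output or use its SI alone. Hence we may assume that
$$H(X|Y)\ge\Delta_{y,1}\ge\dots\ge\Delta_{y,L}\ge0,$$
and likewise for Z. We put
$$\alpha_\ell=H(X|Y)-\Delta_{y,\ell},\qquad\beta_\ell=H(X|Z)-\Delta_{z,\ell}.\tag{2}$$
These are the Wyner–Ziv rates of the two decoders.

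In the *joint source-channel* problem, stage $\ell$ uses a memoryless channel $\lfloor\rho_\ell N\rfloor$ times, and both decoders see its output. The channel has i.i.d. states, known at the encoder causally or non-causally. Its input is a function of $\mathbf X$ and of these states. The states and noises of different stages are independent of each other and of $(\mathbf X,\mathbf Y,\mathbf Z)$. We denote by $C_\ell$ the Shannon [20] or Gel'fand–Pinsker [21] capacity, as appropriate. The levels $\mathbf D$ are achievable if they can be met to within every $\epsilon>0$.

## 4 Main Result

### 4.1 Logarithmic Loss

#### 4.1.1 Pure Source Coding

Given $\boldsymbol\alpha=(\alpha_\ell)$ and $\boldsymbol\beta=(\beta_\ell)$, let $\mathcal R^*(\boldsymbol\alpha,\boldsymbol\beta)$ be the set of all $(R_1,\dots,R_L)$ for which there are RVs $W_1,\dots,W_L$ with the following properties.

1. $(W_1,\dots,W_L)\div X\div(Y,Z)$.
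2. $I(X;W^\ell|Y)\ge\alpha_\ell$ for every $\ell$.
3. $|\mathcal W_\ell|\le|\mathcal X|+2L$ for every $\ell$.
4. For every $\ell$,
$$R_\ell\ge\alpha_\ell,\qquad R_\ell\ge\beta_\ell+\big[I(W^\ell;Z)-I(W^\ell;Y)\big]^+.\tag{3}$$

**Theorem 1.** *Let $P_{XYZ}$ be any DMS, with the decoders named so that $H(X|Y)\ge H(X|Z)$. Under logarithmic loss, with $\boldsymbol\alpha,\boldsymbol\beta$ given by (2),*
$$\mathcal R(\mathbf D)=\mathcal R^*(\boldsymbol\alpha,\boldsymbol\beta).$$

In particular, the Heegard–Berger rate-distortion function is
$$R(\Delta_y,\Delta_z)=\max\Big\{\alpha,\ \beta+\min_{W:\ I(X;W|Y)\ge\alpha}\big[I(W;Z)-I(W;Y)\big]^+\Big\}.\tag{4}$$

The last term has a simple meaning. Decoder Y needs $a(W)$ bits per symbol to recover $W$. When $\delta(W)>0$, only $b(W)$ of these are new to decoder Z, and the rest are wasted on it. The waste can always be placed on the decoder with the smaller conditional entropy, even if the other decoder has better SI about some features of the source.

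Suppose instead that the decoders could output joint distributions on $\mathcal X^N$. A random bin index of rate $R$ leaves a conditional block entropy of $N[H(X|Y)-R]^++o(N)$ at decoder Y, and similarly at decoder Z. The rates $\max\{\alpha_\ell,\beta_\ell\}$ would then suffice. Thus the last term in (3) is entirely due to the per-letter nature of the distortion.

#### 4.1.2 Joint Source-Channel Coding

**Theorem 2.** *Under the assumptions of Theorem 1, $\mathbf D$ is achievable over the noisy channels if and only if*
$$\Big(\sum_{j\le\ell}\rho_jC_j\Big)_{\ell=1}^L\in\mathcal R^*(\boldsymbol\alpha,\boldsymbol\beta).$$
*Separate source and channel coding is optimal.*

#### 4.1.3 Informed Encoder and Nested Requirements

Now let $L=1$, and let $S$ and $T$ be functions of $X$. Decoder Y reproduces $S$ and decoder Z reproduces $T$, both under logarithmic loss. We assume that $0\le\Delta_y\le H(S|Y)$ and $0\le\Delta_z\le H(T|Z)$.

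**Theorem 3.** *Suppose that $H(S|T,Z)=0$ or $H(T|S,Y)=0$. Then, for arbitrary SI, the minimum rate is*
$$\min_W\Big\{\max\{a(W),b(W)\}+[H(S|W,Y)-\Delta_y]^++[H(T|W,Z)-\Delta_z]^+\Big\},\tag{5}$$
*where $W$ ranges over the auxiliary RVs with $|\mathcal W|\le|\mathcal X|+4$. In particular, the Heegard–Berger bound (1) is tight.*

Taking $X=(S,E)$ and $T=S$ solves the problem in which both decoders want $S$ and the encoder has arbitrary SI $E$. This includes Kaspi's informed encoder [3], where $E$ contains the decoders' SI. When $S$ is a function of $T=X$ and $\Delta_y=0$, formula (5) is the logarithmic-loss instance of the result of [7].

### 4.2 Outer Bound for General Distortion Measures

Let $d_{y,\ell},d_{z,\ell}$ be arbitrary bounded distortion measures with finite reproduction alphabets. Recall the Wyner–Ziv function [1]
$$R^{\rm WZ}_{y,\ell}(\Delta)=\min\{a(W):\ E\,d_{y,\ell}(X,g(W,Y))\le\Delta\text{ for some function }g\},$$
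and define $R^{\rm WZ}_{z,\ell}$ similarly. These functions are continuous where they are finite, and we consider only such distortion levels.

**Theorem 4.** *For any DMS $P_{XYZ}$, we have $\mathcal R(\mathbf D)\subseteq\mathcal R^*(\boldsymbol\alpha,\boldsymbol\beta)$, where $\alpha_\ell=R^{\rm WZ}_{y,\ell}(\Delta_{y,\ell})$ and $\beta_\ell=R^{\rm WZ}_{z,\ell}(\Delta_{z,\ell})$.*

Thus, for given Wyner–Ziv rates, logarithmic loss gives the largest region among all distortion measures.

### 4.3 Special Cases

**Binary Symmetric and Erased Side Information**

Let $X$ be a uniform bit. Let $Y$ be its output through a binary symmetric channel (BSC) with crossover probability $p\in(0,\frac12)$. Let $Z$ be its output through an erasure channel with erasure probability $\tau\in(0,1)$. The SI is degraded only when $\tau\le2p$, and neither channel is less noisy than the other when $\tau>4p(1-p)$ [22]. For $q\in[0,\frac12]$, define
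$$G(q)=h(p*q)-h(q),\qquad\gamma(q)=G(q)-\tau[1-h(q)].$$
The function $G$ decreases from $h(p)$ to $0$.

**Corollary 1.** *Under logarithmic loss, let $\alpha_\ell=h(p)-\Delta_{y,\ell}$ and $\beta_\ell=\tau-\Delta_{z,\ell}$, and define $q_\ell$ by $G(q_\ell)=\alpha_\ell$. Then $\mathcal R(\mathbf D)$ is given by the following inequalities, for all $\ell$:*
$$R_\ell\ge\max\{\alpha_\ell,\ \beta_\ell+[\gamma(q_\ell)]^+\}\quad\text{if }\tau\le h(p),$$
$$R_\ell\ge\max\{\beta_\ell,\ \alpha_\ell+\beta_\ell(1-h(p)/\tau)\}\quad\text{if }\tau\ge h(p).$$

For Hamming distortion, the Wyner–Ziv function of decoder Y equals $G$ on an interval $[0,d_c]$, where $d_c>0$ [1]. For $\tau<h(p)$, let $q_0>0$ be the smallest zero of $\gamma$.

**Corollary 2.** *Let $\tau<h(p)$, and let all distortion measures be Hamming. Suppose that the distortion levels are non-increasing in $\ell$, with $\Delta_{y,1}\le\min\{d_c,q_0\}$ and $\Delta_{z,1}\le\tau q_0$. Then $\mathcal R(\mathbf D)$ is given by*
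$$R_\ell\ge\max\Big\{G(\Delta_{y,\ell}),\ \tau\big[1-h(\Delta_{z,\ell}/\tau)\big]+\gamma(\Delta_{y,\ell})\Big\},\qquad\ell=1,\dots,L.$$

For $2p<\tau<h(p)$, this is an exact solution under Hamming distortion with non-degraded SI and lossy reconstruction at both decoders. The rate strictly exceeds both Wyner–Ziv rates when $\Delta_{z,\ell}/\tau<\Delta_{y,\ell}<q_0$.

**Rate Loss Due to Refinement**

In Corollary 1, all stages attain their single-stage optima (4) simultaneously. This fails in general, as the following example shows.

Let $X$ be uniform on $\mathbb F_2^3$, let $Y$ be constant, and let $Z=(\Xi,\langle\Xi,X\rangle)$ with $\Xi$ independent of $X$. Fix a two-dimensional subspace $\Lambda$ and a vector $\xi_0\notin\Lambda$. For each nonzero $\xi\in\Lambda$, let $\Xi=\xi$ with probability $1/24$ and $\Xi=\xi+\xi_0$ with probability $7/24$. Take $\boldsymbol\alpha=(1,2)$ and $\boldsymbol\beta=(2,2)$.

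In (4), the choice $W=\langle\xi_0,X\rangle$ gives rate $2$ for the first stage alone. The choice $W=(\langle\xi,X\rangle)_{\xi\in\Lambda}$ gives rate $2+1/8$ for the second stage alone.

Now suppose that $R_1=2$ in (3). Then $I(W_1;Z)=0$, so every posterior of $X$ given $W_1$ has the form $(1+c(-1)^{\langle\xi_0,x\rangle})/8$. Since $I(X;W_1)\ge1$, the RV $W_1$ determines $\langle\xi_0,X\rangle$. For nonzero $\xi\in\Lambda$, put $c_\xi=E[(-1)^{\langle\xi,X\rangle}|W^2]$. Parseval's identity and Jensen's inequality give
$$2\le I(X;W^2)\le1+\log\Big(1+\sum_\xi Ec_\xi^2\Big),$$
so $\sum_\xi Ec_\xi^2\ge1$. Pinsker's inequality then gives
$$I(W^2;Z)=\frac13\sum_\xi I(W^2;\langle\xi,X\rangle)\ge\frac1{6\ln2}>0.24.$$
Hence $R_2>2.24>2+1/8$.

## 5 Proofs for the Multi-Stage Case

### 5.1 Proof of the Converse Part of Theorem 1 and of Theorem 4

An *observation* is an RV $U$ jointly distributed with $(X,Y,Z)$. The vectors of all observations in use are generated jointly and memorylessly from $\mathbf X$. A *message* is an RV $F$ that is conditionally independent of these vectors given $\mathbf X$. Define
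$$A_F(U)=\frac1NI(\mathbf X;F|\mathbf U)=\frac1N\big[I(\mathbf X;F)-I(\mathbf U;F)\big].$$
Let $J$ be uniform on $\{1,\dots,N\}$ and independent of everything else. We identify $X$ and each observation with the $J$-th component of the corresponding vector.

**Lemma 1.** *Let $U,V$ be observations, and let $W=(J,F,U^{J-1},V_{J+1}^N)$. Given $X$, the RV $W$ is independent of all observations. Moreover,*
$$A_F(U)-A_F(V)=I(X;W|U)-I(X;W|V),\tag{6}$$
*and every observation $\tilde U$ that determines $U$ or $V$ satisfies*
$$A_F(\tilde U)\ge I(X;W|\tilde U).\tag{7}$$

*Proof.* The conditional independence follows from memorylessness. By telescoping,
$$\begin{aligned}H(\mathbf U|F)-H(\mathbf V|F)&=\sum_{i=1}^N\big[H(U^i,V_{i+1}^N|F)-H(U^{i-1},V_i^N|F)\big]\\&=N\big[H(U|W)-H(V|W)\big].\end{aligned}$$
Hence the left side of (6) equals $I(W;V)-I(W;U)$, which is its right side.

Suppose that $\tilde U$ determines $U$. Then
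$$\begin{aligned}H(\mathbf X|F,\tilde{\mathbf U})&=\sum_iH(X_i|F,\tilde{\mathbf U},X_{i+1}^N)\\&\overset{(a)}=\sum_iH(X_i|F,\tilde{\mathbf U},X_{i+1}^N,V_{i+1}^N)\ \le\ NH(X|W,\tilde U).\end{aligned}$$
Step (a) holds because, given $(X_{i+1}^N,\tilde U_{i+1}^N)$, the vector $V_{i+1}^N$ is independent of $(X^i,\tilde U^i,F)$. This proves (7). If $\tilde U$ determines $V$, apply the chain rule in the opposite order. ∎

We next introduce the hypothetical decoder. Let $S$ be a function of $X$, and let $Q$ be uniform on $[0,1]$ and independent of everything else. For $\theta\in[0,1]$, define the observation
$$Y[\theta]=\begin{cases}(Y,Q,S)&\text{if }Q\le\theta,\\(Y,Q,\ast)&\text{otherwise.}\end{cases}$$
We use the same $Q$ for all $\theta$, so $Y[\theta']$ determines $Y[\theta]$ whenever $\theta\le\theta'$.

**Lemma 2.** *Every message $F$ satisfies*
$$A_F(Y)-A_F(Y[\theta])\ge\theta\Big[H(S|Y)-\frac1N\sum_{i=1}^NH(S_i|F,\mathbf Y)\Big].\tag{8}$$
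*If $Q$ is independent of $(W,X,Y)$, then*
$$I(X;W|Y[\theta])=I(X;W|Y)-\theta I(S;W|Y).\tag{9}$$

*Proof.* Let $\mathcal E=\{i:Q_i\le\theta\}$. By the chain rule, $N$ times the left side of (8) equals
$$H(S_{\mathcal E}|\mathbf Y,\mathbf Q)-H(S_{\mathcal E}|F,\mathbf Y,\mathbf Q).$$
The first term is $N\theta H(S|Y)$. Since $\mathbf Q$ is independent of $(\mathbf X,\mathbf Y,F)$, subadditivity bounds the second term by $\theta\sum_iH(S_i|F,\mathbf Y)$. For (9), condition on $Q$ and use $I(X;W|Y,S)=I(X;W|Y)-I(S;W|Y)$. ∎

For the rest of this section, $S=X$. Let $F_1,\dots,F_L$ be the components of a message, with $F_\ell$ a function of $F_{\ell+1}$. Define
$$\hat\alpha_\ell=H(X|Y)-\frac1N\sum_iH(X_i|F_\ell,\mathbf Y),\qquad\hat\beta_\ell=H(X|Z)-\frac1N\sum_iH(X_i|F_\ell,\mathbf Z),$$
$$\hat\delta_\ell=A_{F_\ell}(Y)-A_{F_\ell}(Z)=\frac1N\big[I(F_\ell;\mathbf Z)-I(F_\ell;\mathbf Y)\big].$$
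Then $\hat\alpha_\ell$ is non-decreasing in $\ell$. By subadditivity of entropy,
$$\hat\alpha_\ell\le A_{F_\ell}(Y),\qquad\hat\beta_\ell\le A_{F_\ell}(Z).\tag{10}$$

The following lemma is the main step of the converse.

**Lemma 3.** *There are RVs $W_1,\dots,W_L$ satisfying conditions 1 and 3 such that, for every $\ell$,*
$$a(W^\ell)\ge\hat\alpha_\ell,\qquad\delta(W^\ell)\le\hat\delta_\ell.$$

*Proof.* *Step 1: compactness.* Let $\mathcal K\subset\mathbb R^{2L}$ be the set of vectors $(a(W^\ell),\delta(W^\ell))_{\ell=1}^L$ obtained from RVs that satisfy condition 1. A time-sharing variable can be included in $W_1$, so $\mathcal K$ is convex.

Each coordinate is the expectation of a continuous function of a posterior $P_{X|W^\ell}$. Keep the conditional laws given $W_1$ fixed. By Carathéodory's theorem, we can reweight the values of $W_1$ so that at most $|\mathcal X|+2L$ remain, while preserving $P_X$ and all $2L$ coordinates. Repeat this for $W_2$ given each value of $W_1$, and so on. Thus condition 3 does not reduce $\mathcal K$, and $\mathcal K$ is compact.

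*Step 2: separation.* Suppose that the lemma is false. Then $\mathcal K$ is disjoint from the closed orthant $\{a_\ell\ge\hat\alpha_\ell,\ \delta_\ell\le\hat\delta_\ell\text{ for all }\ell\}$. Hence there are $\mu_\ell,\nu_\ell\ge0$ such that
$$\min_{\mathcal K}\sum_\ell\big[\nu_\ell\delta(W^\ell)-\mu_\ell a(W^\ell)\big]>\sum_\ell\big[\nu_\ell\hat\delta_\ell-\mu_\ell\hat\alpha_\ell\big].\tag{11}$$
Since $\mathcal K$ is bounded and the inequality is strict, we may assume that every $\nu_\ell$ is positive.

*Step 3: averaging the multipliers.* Take the greatest convex minorant of the points
$$\Big(\sum_{j\le\ell}\nu_j,\ \sum_{j\le\ell}\mu_j\Big),\qquad\ell=0,\dots,L.$$
Its linear pieces divide $\{1,\dots,L\}$ into consecutive intervals $\mathcal B_1,\dots,\mathcal B_r$, with slopes $0\le\theta_1<\dots<\theta_r$. Within $\mathcal B_k$, the partial sums of $\mu_\ell-\theta_k\nu_\ell$, starting from the left end, are non-negative, and the full sum is zero. Since $\hat\alpha_\ell$ is non-decreasing, summation by parts gives
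$$\sum_{\ell\in\mathcal B_k}(\mu_\ell-\theta_k\nu_\ell)\hat\alpha_\ell\le0.$$
Let $\ell_k$ minimize $\hat\delta_\ell-\theta_k\hat\alpha_\ell$ over $\mathcal B_k$, and put $\nu(\mathcal B_k)=\sum_{\ell\in\mathcal B_k}\nu_\ell$. Then
$$\sum_\ell\big[\nu_\ell\hat\delta_\ell-\mu_\ell\hat\alpha_\ell\big]\ge\sum_{k=1}^r\nu(\mathcal B_k)\big[\hat\delta_{\ell_k}-\theta_k\hat\alpha_{\ell_k}\big].\tag{12}$$

*Step 4: the auxiliary RVs.* Let $\tilde W_0$ be constant, and define
$$\tilde W_k=\begin{cases}\big(J,\,F_{\ell_k},\,Y[\theta_k]^{J-1},\,Z_{J+1}^N\big)&\text{if }\theta_k\le1,\\(\tilde W_{k-1},X)&\text{if }\theta_k>1.\end{cases}$$
Both $\ell_k$ and $\theta_k$ increase with $k$, so $\tilde W_k$ determines $\tilde W_{k-1}$. Also, $\tilde W_r\div X\div(Y,Z)$. We claim that
$$\hat\delta_{\ell_k}-\theta_k\hat\alpha_{\ell_k}\ge\delta(\tilde W_k)-\theta_ka(\tilde W_k).\tag{13}$$
Write $F=F_{\ell_k}$ and $\theta=\theta_k$. If $\theta\le1$, then
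$$\begin{aligned}\hat\delta_{\ell_k}-\theta\hat\alpha_{\ell_k}&\overset{(a)}\ge A_F(Y[\theta])-A_F(Z)\\&\overset{(b)}=I(X;\tilde W_k|Y[\theta])-I(X;\tilde W_k|Z)\\&\overset{(c)}=(1-\theta)a(\tilde W_k)-b(\tilde W_k),\end{aligned}$$
where (a) is (8), (b) is (6), and (c) is (9). This is (13). If $\theta>1$, then by (10),
$$\hat\delta_{\ell_k}-\theta\hat\alpha_{\ell_k}\ge-A_F(Z)-(\theta-1)\hat\alpha_{\ell_k}\ge-H(X|Z)-(\theta-1)H(X|Y).$$
This is again (13), because $\tilde W_k$ now determines $X$.

Finally, set $W_\ell=\tilde W_k$ for $\ell\in\mathcal B_k$. Then $W^\ell$ is equivalent to $\tilde W_k$. Since $\sum_{\ell\in\mathcal B_k}\mu_\ell=\theta_k\nu(\mathcal B_k)$, we have
$$\sum_\ell\big[\nu_\ell\delta(W^\ell)-\mu_\ell a(W^\ell)\big]=\sum_k\nu(\mathcal B_k)\big[\delta(\tilde W_k)-\theta_ka(\tilde W_k)\big].$$
By (12) and (13), this is at most the right side of (11), a contradiction. ∎

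Now take a code as in Definition 2. We use only the Markov structure and the bounds
$$I(\mathbf X;F_\ell)\le N(R_\ell+\epsilon).\tag{14}$$
With the RVs of Lemma 3, inequalities (10) and (14) give $R_\ell+\epsilon\ge\hat\alpha_\ell$ and
$$R_\ell+\epsilon\ge A_{F_\ell}(Z)+\frac1NI(F_\ell;\mathbf Z)\ge\hat\beta_\ell+[\hat\delta_\ell]^+\ge\hat\beta_\ell+[\delta(W^\ell)]^+.$$

Under logarithmic loss, $\hat\alpha_\ell\ge\alpha_\ell-\epsilon$ and $\hat\beta_\ell\ge\beta_\ell-\epsilon$. Letting $\epsilon\to0$ and using the compactness of $\mathcal K$ proves the converse part of Theorem 1.

For general distortion measures, let $W'=(J,F_\ell,Y^{J-1},Y_{J+1}^N)$. This is an auxiliary RV with $a(W')=\hat\alpha_\ell$, and the $J$-th output of decoder Y is a function of $(W',Y)$. Hence $\hat\alpha_\ell\ge R^{\rm WZ}_{y,\ell}(\Delta_{y,\ell}+\epsilon)$. The same argument applies to $\hat\beta_\ell$. Letting $\epsilon\to0$ proves Theorem 4. ∎

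### 5.2 Proof of the Direct Part of Theorem 1

We first give a scheme for layers that all cost decoder Y at least as much as decoder Z. We then construct such layers from arbitrary $W_1,\dots,W_L$.

**Lemma 4.** *Let $V^m\div X\div(Y,Z)$. Put $a_j=a(V^j)$, $b_j=b(V^j)$ and $a_0=b_0=0$, and suppose that $a_j-a_{j-1}\ge b_j-b_{j-1}$ for every $j$. Let $(j_\ell)$ and $(j'_\ell)$ be non-decreasing sequences in $\{1,\dots,m\}$. Then the rates*
$$R_\ell=a_{j_\ell}+[b_{j'_\ell}-b_{j_\ell}]^+\tag{15}$$
*achieve, for bounded distortion measures, the distortions of any reconstruction functions of $(V^{j_\ell},Y)$ and $(V^{j'_\ell},Z)$. Under logarithmic loss, they achieve $H(X|V^{j_\ell},Y)$ and $H(X|V^{j'_\ell},Z)$.*

*Proof.* Below, $o(1)$ denotes terms that vanish as $\eta\to0$.

*Code Generation:* Take a layered covering of length $n$, with indices $K_1,\dots,K_m$ and expected joint type $\bar P$. The indices are functions of $X^n$. Hence the time-averaged joint law of a source letter, its code letters and its SI is $\bar P\,P_{YZ|X}$. Subadditivity and concavity of conditional entropy give
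$$H(Y^n|K^j)\le n[H(Y|V^j)+o(1)],\qquad H(X^n|K^j,Y^n)\le n[H(X|V^j,Y)+o(1)].$$
The first inequality and $H(K^j)\le n[I(X;V^j)+o(1)]$ give $H(K^j|Y^n)\le n[a_j+o(1)]$. The second gives $H(K^j|Y^n)\ge I(X^n;K^j|Y^n)\ge n[a_j-o(1)]$. Therefore
$$H(K_j|K^{j-1},Y^n)=n[a_j-a_{j-1}+o(1)].$$
The same holds for $Z$, with $b_j$ in place of $a_j$. Choose $\eta'=o(1)$ larger than all these error terms in absolute value.

Let $N=nt$, and apply the covering to $t$ consecutive blocks. For each layer $j$, assign an independent string of fair random bits to every possible sequence of $t$ values of $K_j$. Call its first $\lceil N(a_j-a_{j-1}+\eta')\rceil$ bits the *long index*, and its first $\lceil N(b_j-b_{j-1}+\eta')\rceil$ bits the *short index*. By assumption, the short index is a prefix of the long one.

*Encoding:* By the end of stage $\ell$, the encoder has sent the long indices of layers $j\le j_\ell$ and the short indices of layers $j_\ell<j\le j'_\ell$. This set of bits grows with $\ell$, and each stage sends only the new bits. As $t\to\infty$, the cumulative rate tends to (15) plus $o(1)$.

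*Decoding:* Decoder Y recovers layers $1,\dots,j_\ell$ in order from the long indices, using $\mathbf Y$ and the earlier layers as SI. Decoder Z recovers layers $1,\dots,j'_\ell$ in the same way from the short indices. Each decoder then applies its reconstruction function letter by letter.

*Analysis of Probability of Error and Distortion:* By the Slepian–Wolf theorem, the total error probability vanishes as $t\to\infty$ for some choice of the strings. For bounded measures, the distortions are therefore within $o(1)$ of the required values. For logarithmic loss, replace each single-letter posterior $q$ by $(1-\eta)q+\eta/|\mathcal X|$. This bounds the loss by $\log(|\mathcal X|/\eta)$ and increases it by at most $\log\frac1{1-\eta}$. For each fixed $\eta$, the loss is thus bounded, and the change of the joint law from $P_{XV^m}$ to $\bar P$ costs at most $O(\eta\log(|\mathcal X|/\eta))=o(1)$. ∎

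Now let $W_1,\dots,W_L$ satisfy conditions 1, 2 and 4. Put $H_y=H(X|Y)$ and $H_z=H(X|Z)$. The case $H_y=0$ is trivial, so assume that $H_y>0$. Let $W^0$ be constant, and let $W^{L+1}=(W^L,X)$.

The points $(a(W^i),b(W^i))$, for $i=0,\dots,L+1$, run from $(0,0)$ to $(H_y,H_z)$ and are non-decreasing in both coordinates. Let $\psi$ be their least concave majorant on $[0,H_y]$. It is piecewise linear and non-decreasing, with $\psi(0)\ge0$ and $\psi(H_y)=H_z\le H_y$. Let $s^*$ be the largest $s$ with $\psi(s)\ge s$. Then $\psi(s^*)=s^*$; this is where the naming of the decoders is used.

Define $\chi(s)=\min\{s,\psi(s)\}$. It equals $s$ on $[0,s^*]$ and $\psi(s)$ on $[s^*,H_y]$. It is concave and non-decreasing, with $\chi(0)=0$ and $\chi(s)\le s$, so all its slopes lie in $[0,1]$. In particular, $s-\chi(s)=[s-\psi(s)]^+$ is non-decreasing. By condition 2,
$$\alpha_\ell-\chi(\alpha_\ell)\le\big[a(W^\ell)-\psi(a(W^\ell))\big]^+\le[\delta(W^\ell)]^+.\tag{16}$$

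We realize the graph of $\chi$ by nested auxiliary RVs $V(s)$. Let $Q,Q'$ be independent uniform RVs on $[0,1]$, independent of everything else.

- For $s\ge s^*$, write $s=(1-\lambda)a(W^i)+\lambda a(W^{i'})$ with $\lambda\in[0,1]$, where $i<i'$ index consecutive vertices of $\psi$. Let $V(s)$ consist of $(Q,Q')$, together with $W^{i'}$ if $Q\le\lambda$ and with $W^i$ otherwise.
- For $s<s^*$, let $V(s)=V(s^*)$ if $Q'\le s/s^*$, and let $V(s)=(Q,Q',\ast)$ otherwise.

Then $V(s')$ determines $V(s)$ whenever $s\le s'$, and
$$a(V(s))=s,\qquad b(V(s))=\chi(s).$$

Let $u_\ell$ be the smallest $s$ with $\chi(s)=\beta_\ell$. Both $\alpha_\ell$ and $u_\ell$ are non-decreasing in $\ell$. List these $2L$ numbers as $s_1\le\dots\le s_{2L}$, and put $V_j=V(s_j)$. The slopes of $\chi$ are at most one, so Lemma 4 applies, with $s_{j_\ell}=\alpha_\ell$ and $s_{j'_\ell}=u_\ell$.

The resulting distortions are $H_y-\alpha_\ell=\Delta_{y,\ell}$ and $H_z-\beta_\ell=\Delta_{z,\ell}$. The rates are
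$$\alpha_\ell+[\beta_\ell-\chi(\alpha_\ell)]^+=\max\{\alpha_\ell,\ \beta_\ell+\alpha_\ell-\chi(\alpha_\ell)\}\le R_\ell,$$
by (16) and (3). This completes the proof of Theorem 1. ∎

### 5.3 Proof of Theorem 2

Put $R_\ell=\sum_{j\le\ell}\rho_jC_j$. Let $\mathbf O_j$ be the output of channel $j$, and let $F_\ell=(\mathbf O_1,\dots,\mathbf O_\ell)$. The converse arguments of [20], [21], with $\mathbf X$ as the message, give $I(\mathbf X;\mathbf O_j)\le N\rho_jC_j$; see also [13, Sec. 5.1]. The outputs are conditionally independent given $\mathbf X$, so $I(\mathbf X;F_\ell)\le NR_\ell$. This is (14), and the converse of Section 5.1 applies unchanged.

For the direct part, a stage with $R_\ell=0$ has $\alpha_\ell=\beta_\ell=0$ by (3) and needs no transmission. For the other stages, apply the code of Section 5.2 to a fraction $1-\kappa$ of the source symbols, and output the uniform distribution on the rest. This adds at most $\kappa\log|\mathcal X|$ to each distortion. If the rate slack of the code is small enough, its cumulative rates are now strictly below the cumulative capacities. Its bits can therefore be sent in order by channel codes with vanishing maximal error probability, with every bit arriving no later than required. The loss of the code is bounded, so channel errors are asymptotically negligible. Let $\kappa\to0$. ∎

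## 6 Proofs for the Informed Encoder and the Special Cases

### 6.1 Proof of Theorem 3

**Converse.** Let $\alpha=H(S|Y)-\Delta_y$ and $\beta=H(T|Z)-\Delta_z$. For $\lambda,\mu,\nu\in[0,1]$, put $\bar\lambda=1-\lambda$ and
$$\varphi(W)=\lambda a(W)+\bar\lambda b(W)-\mu I(S;W|Y)-\nu I(T;W|Z).$$
As in Step 1 of Lemma 3, the vectors of these four informations form a compact convex set, which is attained with $|\mathcal W|\le|\mathcal X|+4$. By the minimax theorem, (5) equals
$$\max_{\lambda,\mu,\nu}\Big[\mu\alpha+\nu\beta+\min_W\varphi(W)\Big].$$

Take a code with message $F$, and write $A=A_F$. Define
$$\hat\alpha=H(S|Y)-\frac1N\sum_iH(S_i|F,\mathbf Y),\qquad\hat\beta=H(T|Z)-\frac1N\sum_iH(T_i|F,\mathbf Z).$$
Then $\hat\alpha\ge\alpha-\epsilon$, $\hat\beta\ge\beta-\epsilon$, and $R+\epsilon\ge\lambda A(Y)+\bar\lambda A(Z)$. It suffices to find, for each $(\lambda,\mu,\nu)$, an auxiliary RV $W$ such that
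$$\Phi:=\lambda A(Y)+\bar\lambda A(Z)-\mu\hat\alpha-\nu\hat\beta\ \ge\ \varphi(W).$$
Lemma 2 with $\theta=1$, applied to each decoder, gives
$$\hat\alpha\le A(Y)-A(Y,S),\qquad\hat\beta\le A(Z)-A(Z,T).\tag{17}$$
Put $\sigma=\nu-\bar\lambda$, and note that $\sigma\le\lambda$.

*Case 1: $\mu\le\lambda$ and $\nu\le\bar\lambda$.* By (17), $\Phi\ge0$. Take $W$ constant.

*Case 2: $\mu\le\lambda$ and $\nu>\bar\lambda$.* Here $0<\sigma\le\lambda$. Let $\theta=\mu/\lambda$, and take $W$ from Lemma 1 with $(U,V)=(Y[\theta],Z)$. Then
$$\begin{aligned}\Phi&\overset{(a)}\ge\sigma\big[A(Y[\theta])-A(Z)\big]+(\lambda-\sigma)A(Y[\theta])+\nu A(Z,T)\\&\overset{(b)}\ge\lambda I(X;W|Y[\theta])-\sigma I(X;W|Z)+\nu I(X;W|Z,T)\ \overset{(c)}=\ \varphi(W).\end{aligned}$$
Here (a) follows from (8) and (17), (b) from (6) and (7), and (c) from (9) and the chain rule.

*Case 3: $\mu>\lambda$ and $\nu\le\bar\lambda$.* Exchange the decoders in Case 2.

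*Case 4: $\mu>\lambda$ and $\nu>\bar\lambda$.* Only this case uses the nesting assumption. By symmetry, suppose that $(Z,T)$ determines $S$. The chain rule gives
$$A(Y)\le H(S|Y)+A(Y,S),\qquad A(Z)\le H(S|Z)+A(Z,S).$$
Put $c=(\mu-\lambda)H(S|Y)+\sigma H(S|Z)$, and take $W$ from Lemma 1 with $U=(Y,S)$ and $V=(Z,S)$. Then
$$\begin{aligned}\Phi&\overset{(a)}\ge\mu A(Y,S)-(\mu-\lambda)A(Y)+\nu A(Z,T)-\sigma A(Z)\\&\overset{(b)}\ge\sigma\big[A(Y,S)-A(Z,S)\big]+(\lambda-\sigma)A(Y,S)+\nu A(Z,T)-c\\&\overset{(c)}\ge\lambda I(X;W|Y,S)-\sigma I(X;W|Z,S)+\nu I(X;W|Z,T)-c\\&=\varphi\big((W,S)\big).\end{aligned}$$
Here (a) is (17), and (b) uses the two chain-rule bounds. Step (c) uses (6) and (7), the latter because $(Z,T)$ determines $V$. Since $S$ is a function of $X$, the pair $(W,S)$ is an auxiliary RV. This proves the converse.

**Direct Part.** Fix $W$. In (1), let $U$ reveal $S$ with probability $\theta$ and be an erasure otherwise, where
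$$\theta H(S|W,Y)=[H(S|W,Y)-\Delta_y]^+.$$
Then $I(X;U|W,Y)=[H(S|W,Y)-\Delta_y]^+$ and $H(S|W,U,Y)\le\Delta_y$. Define $V$ from $T$ in the same way. The rate (1) is now the expression minimized in (5). The decoders output their posteriors, smoothed as in Lemma 4 so that the loss is bounded. ∎

### 6.2 Proofs of Corollaries 1 and 2

By Mrs. Gerber's lemma, $\gamma(q)$ is a convex function of $1-h(q)$, and it vanishes at $q=\frac12$. Hence $[\gamma(q)]^+$ is non-increasing in $q$.

Let $W$ be an auxiliary RV with $H(X|W)=h(q)$. Then $b(W)=\tau[1-h(q)]$. The same lemma and Jensen's inequality give
$$a(W)=H(Y|W)-H(X|W)\ge G(q).$$
Suppose that $a(W)\ge G(q_\ell)$. If $q\ge q_\ell$, then $\delta(W)\ge G(q_\ell)-\tau[1-h(q)]\ge\gamma(q_\ell)$. If $q<q_\ell$, then $[\delta(W)]^+\ge[\gamma(q)]^+\ge[\gamma(q_\ell)]^+$. In both cases,
$$[\delta(W)]^+\ge[\gamma(q_\ell)]^+.\tag{18}$$
A cascade of BSCs with end-to-end crossover probabilities $q_\ell$ attains equality for all $\ell$ at once. With Theorem 1, this proves Corollary 1 for $\tau\le h(p)$.

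For $\tau\ge h(p)$, apply Theorem 1 with the decoders exchanged. Convexity gives $h(p*q)\le h(p)+(1-h(p))h(q)$, and so $I(W;Y)\ge(1-h(p))I(W;X)$. Also, $I(W;Z)=(1-\tau)I(W;X)$ and $b(W)=\tau I(W;X)$. Therefore
$$I(W;Y)-I(W;Z)\ge(1-h(p)/\tau)\,b(W).$$
Nested erasure channels that reveal $X$ with probabilities $\beta_\ell/\tau$ attain equality with $b(W^\ell)=\beta_\ell$. This completes the proof of Corollary 1.

For Corollary 2, the Wyner–Ziv rate of decoder Y is $G(\Delta_{y,\ell})$. That of decoder Z is at least $\tau[1-h(\Delta_{z,\ell}/\tau)]$, by Fano's inequality conditioned on an erasure. Theorem 4 and (18) give the converse.

For the direct part, let $V_1\div\dots\div V_{2L}\div X$ be a cascade of BSCs. Its end-to-end crossover probabilities are the numbers $\Delta_{y,\ell}$ and $\Delta_{z,\ell}/\tau$, in non-increasing order. They all lie in $[0,q_0]$, where $\gamma$ is non-negative and non-increasing. Hence $a_j-b_j$ is non-negative and non-decreasing in $j$, and Lemma 4 applies. At stage $\ell$, decoder Y outputs the layer with crossover probability $\Delta_{y,\ell}$. Decoder Z outputs $Z$ when it is not erased, and otherwise outputs the layer with crossover probability $\Delta_{z,\ell}/\tau$. The distortions are as required, and (15) is the stated rate. ∎

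## References

[1] A. D. Wyner and J. Ziv, "The rate-distortion function for source coding with side information at the decoder," *IEEE Trans. Inf. Theory*, vol. 22, 1976.

[2] C. Heegard and T. Berger, "Rate distortion when side information may be absent," *IEEE Trans. Inf. Theory*, vol. 31, 1985.

[3] A. H. Kaspi, "Rate-distortion function when side-information may be present at the decoder," *IEEE Trans. Inf. Theory*, vol. 40, 1994.

[4] A. Sgarro, "Source coding with side information at several decoders," *IEEE Trans. Inf. Theory*, vol. 23, 1977.

[5] S. Watanabe, "The rate-distortion function for product of two sources with side-information at decoders," arXiv:1105.2864.

[6] R. Timo, T. J. Oechtering and M. Wigger, "Source coding problems with conditionally less noisy side information," arXiv:1212.2396.

[7] M. Benammar and A. Zaidi, "Rate-distortion function for a Heegard-Berger problem with two sources and degraded reconstruction sets," arXiv:1508.06434.

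[8] S. Unal and A. B. Wagner, "LP bounds for rate-distortion with variable side information," arXiv:1612.03459.

[9] Y. Steinberg and N. Merhav, "On successive refinement for the Wyner-Ziv problem," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[10] C. Tian and S. N. Diggavi, "On multistage successive refinement for Wyner-Ziv source coding with degraded side informations," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[11] C. Tian and S. N. Diggavi, "Side-information scalable source coding," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[12] R. Timo, T. Chan and A. Grant, "Rate distortion with side-information at many decoders," arXiv:0901.1705.

[13] A. Maor and N. Merhav, "On successive refinement for the Kaspi/Heegard-Berger problem," arXiv:0812.3285.

[14] T. A. Courtade and T. Weissman, "Multiterminal source coding under logarithmic loss," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[15] A. Gohari and C. Nair, "Outer bounds for multiuser settings: The auxiliary receiver approach," *IEEE Trans. Inf. Theory*, vol. 68, 2022.

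[16] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge University Press, 2011.

[17] A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.

[18] D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory*, vol. 19, 1973.

[19] A. D. Wyner and J. Ziv, "A theorem on the entropy of certain binary sequences and applications: Part I," *IEEE Trans. Inf. Theory*, vol. 19, 1973.

[20] C. E. Shannon, "Channels with side information at the transmitter," *IBM J. Res. Develop.*, vol. 2, 1958.

[21] S. I. Gel'fand and M. S. Pinsker, "Coding for channel with random parameters," *Probl. Control Inf. Theory*, vol. 9, 1980.

[22] C. Nair, "Capacity regions of two new classes of two-receiver broadcast channels," *IEEE Trans. Inf. Theory*, vol. 56, 2010.
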